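\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the renewal theorem\\ for sequences of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the operator renewal theorem of
Sarig and Gou\"ezel, for every tail exponent $\beta>1$ and with
Gou\"ezel's error terms. The singularity of $(I-R(z))^{-1}$ at $z=1$ is
removed by an explicit factor built from the eigenprojection of $R(1)$,
so that no spectral perturbation theory is needed. The argument also
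yields the faster decay on the kernel of this projection, and the
asymptotic expansion of arbitrary order.
\end{abstract}

\section{Statement of results}

A standard way to obtain sharp polynomial rates of mixing is to apply an
asymptotic formula for renewal sequences of operators. Sarig \cite{Sar}
found this formula for tails of exponent $\beta>2$. Gou\"ezel \cite{Gou}
extended it to all $\beta>1$, with a better error term and a weaker
aperiodicity condition. The purpose of this article is to give a short
proof of Gou\"ezel's theorem in its full generality.

Throughout, $\D$ is the open unit disc of $\C$, and operators are bounded
operators on a complex Banach space $\cL$. As usual, an isolated
eigenvalue is called simple if its spectral projection has rank one.

\begin{thm}[{\cite[Theorem 1.1]{Gou}}]
\label{thm:main}
Let $\beta>1$, and let $(R_n)_{n\geq1}$ be operators with
$\sum_{k>n}\norm{R_k}=O(n^{-\beta})$. Put $R(z)=\sum_{n\geq1}R_nz^n$, and
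suppose that the following conditions hold.
\begin{enumerate}
\item \textbf{Spectral gap:} $R(1)$ has a simple isolated eigenvalue at
$1$, with spectral projection $P$.
\item \textbf{Aperiodicity:} $I-R(z)$ has a bounded inverse whenever
$|z|\leq1$ and $z\neq1$.
\item \textbf{Nonzero mean:} $PR'(1)P=\mu P$ with $\mu\neq0$.
\end{enumerate}
Define $T_n$ by the renewal equation
$T(z)=\sum_{n\geq0}T_nz^n=(I-R(z))^{-1}$ on $\D$, and put
$P_n=\sum_{l>n}PR_lP$. Then
\[
T_n=\frac1\mu P+\frac1{\mu^2}\sum_{k>n}P_k+E_n,
\qquad
\norm{E_n}=
\begin{cases}
O(n^{-\beta})&\text{if }\beta>2,\\
O(n^{-2}\log n)&\text{if }\beta=2,\\
O(n^{2-2\beta})&\text{if }1<\beta<2.
\end{cases}
\]
\end{thm}

On the kernel of $P$, the best of these three rates holds for every
$\beta$.

\begin{thm}[{\cite[Theorem 1.2]{Gou}}]
\label{thm:kernel}
In the setting of Theorem \ref{thm:main},
$\norm{T_n(I-P)}=O(n^{-\beta})$.
\end{thm}

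The applications to Markov maps, intermittent maps and Young towers in
\cite[Sections 6 and 7]{Gou} rest on these two theorems, and we do not
repeat them. We do prove the expansion of $T_n$ to arbitrary order
\cite[Theorem 5.4]{Gou}, which is stated in Section \ref{sec:higher}.

The proof in \cite{Gou} follows the eigenvalue of $R(z)$ close to $1$. To
define this eigenvalue on the whole unit circle, $R$ is modified with
partitions of unity and a transversality argument. The Fourier series of
the eigenvalue and of its projection are then estimated, which shows that
$\sum\norm{T_{n+1}-T_n}<\infty$. A polynomial approximation of $R$, taken
from \cite{Sar}, and a bootstrap improve this to
$\norm{T_{n+1}-T_n}=O(n^{-\beta})$. Finally, $T$ is expanded around the
approximation, with terms that do not commute. Theorem \ref{thm:kernel}
comes last, as a consequence of the expansion of arbitrary order.
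Gou\"ezel's later articles \cite{GouCLT,GouBE} streamline the Fourier
estimates by means of noncommutative Wiener lemmas in the style of Bochner
and Phillips \cite{BP}. This is the simplest earlier approach known to us.
It still uses the modified family and its spectral projections.

Here the only spectral object is the fixed projection $P$. The proof
consists of a Wiener lemma, which we prove, and two identities. The first
is a factorization $I-R(z)=(I-zP)B(z)$, where $B$ is explicit and
invertible on the closed disc. It gives Theorem \ref{thm:kernel} and the
bound on $T_{n+1}-T_n$ at once. The second is an equation
\[
T(z)=\frac{P}{\mu(1-z)}+T(z)G(z)+V(z),
\]
where $G(z)$ is a scalar multiple of $P$ and $V$ has coefficients
$O(n^{-\beta})$. Iterating it gives the expansion to every order, with no
polynomial approximation and no commutation problem.

Several ingredients are borrowed. For scalar renewal sequences, dividing
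by $1-z$ and applying Wiener's lemma goes back to Erd\H{o}s, Feller and
Pollard \cite{EFP}; see Rogozin \cite{Rog} for remainder estimates, and
Sgibnev \cite{Sgi} for a Banach algebra treatment of finite systems. Our
factorization is a form of the shift technique for matrix power series
\cite{HMR,BM}. The Wiener lemma for polynomially decaying coefficients is
known (see \cite[Theorem A.3]{GouBE}). We prove it by Brandenburg's
spectral radius trick \cite{Bra}, combined with an interpolation
inequality of the kind used by Sun \cite{Sun}; the survey \cite{SS}
describes this method. Differentiating the remainder in order to estimate
it is an idea from \cite{Sar,Gou}. The contribution of this article is the
use of the two identities above to bypass the spectral analysis of $R(z)$.
None of the works just cited is needed to check the proof.

Section \ref{sec:prelim} contains two lemmas on power series. The two
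identities are established in Sections \ref{sec:lemma} and
\ref{sec:main}, and Section \ref{sec:higher} treats the higher order
terms.

\section{Preliminary results}
\label{sec:prelim}

\subsection{Products of power series}

We consider power series $F(z)=\sum_{n\geq0}F_nz^n$ whose coefficients are
operators. Given positive numbers $(c_n)_{n\geq1}$, we write
$F\in\cR(c_n)$ when $\norm{F_n}=O(c_n)$, as in \cite{Sar}. Fix $\beta>1$
and set
\[
\cA=\cR(n^{-\beta}).
\]
In each term of $(FG)_n=\sum_{j+k=n}F_jG_k$, one index is at least $n/2$.
Therefore
\begin{equation}
\label{eq:split}
\norm{(FG)_n}\leq
\max_{n/2\leq k\leq n}\norm{F_k}\,\sum_{j=0}^n\norm{G_j}
+\max_{n/2\leq k\leq n}\norm{G_k}\,\sum_{j=0}^n\norm{F_j}.
\end{equation}

\begin{lem}
\label{lem:prod}
\begin{enumerate}
\item[\rm(a)] If $0<a\leq b$, $F\in\cR(n^{-a})$ and $G\in\cR(n^{-b})$,
then $FG\in\cR\bigl(n^{-a}\sum_{j=1}^nj^{-b}\bigr)$.
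\item[\rm(b)] Suppose that $n^\beta c_n$ is nondecreasing. If $F\in\cA$
and $G\in\cR(c_n)$, then $FG\in\cR(c_n)$. Moreover, any series whose
derivative lies in $\cR(nc_n)$ belongs to $\cR(c_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:split}, absorbing the terms $j=0$ into the constants.

(a) The first term has the required order. The second is
$O(\sum_{j=1}^nn^{-b}j^{-a})$, and $n^{-b}j^{-a}\leq n^{-a}j^{-b}$ for
$1\leq j\leq n$.

(b) For $1\leq j\leq n$ we have $c_j\leq(n/j)^\beta c_n$. Hence the first
term is $O(c_n\sum_{j\geq1} j^{-\beta})=O(c_n)$. The second is $O(c_n)$ as
well, since $c_k\leq2^\beta c_n$ for $n/2\leq k\leq n$. Finally, if
$K'\in\cR(nc_n)$, then $\norm{K_n}=\norm{(K')_{n-1}}/n=O(c_{n-1})=O(c_n)$.
\end{proof}

\subsection{Inverses of power series}

Every $F\in\cA$ is continuous on $\overline\D$ and holomorphic on $\D$.
Put
\[
\norm{F}_\infty=\sup_{|z|\leq1}\norm{F(z)},\quad
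\norm{F}_1=\sum_{n\geq0}\norm{F_n},\quad
\norm{F}_\cA=\sup_{n\geq0}\,(n+1)^\beta\norm{F_n}.
\]
Then $\norm{F}_\infty\leq\norm{F}_1\leq\zeta(\beta)\norm{F}_\cA$, and
\eqref{eq:split} gives
\begin{equation}
\label{eq:leibniz}
\norm{FG}_\cA\leq
2^\beta\bigl(\norm{F}_\cA\norm{G}_1+\norm{G}_\cA\norm{F}_1\bigr).
\end{equation}
So $\cA$ is a Banach algebra for a constant multiple of
$\norm{\cdot}_\cA$. In particular, the limit
$\rho(F)=\lim_{k}\|F^k\|_\cA^{1/k}$ exists and is finite.

\begin{lem}[Wiener Lemma]
\label{lem:wiener}
If $B\in\cA$ and $B(z)$ is invertible for all $z\in\overline\D$, then
$B^{-1}\in\cA$.
\end{lem}

\begin{proof}
\emph{Step 1: $\rho(F)\leq\norm{F}_\infty$ for all $F\in\cA$.}

Fix $s\in(1/\beta,1)$. We have $\norm{F_n}\leq\norm{F}_\infty$ by Cauchy's
formula, and $\norm{F_n}\leq(n+1)^{-\beta}\norm{F}_\cA$ by definition.
Hence
\[
\norm{F_n}\leq(n+1)^{-\beta s}\norm{F}_\infty^{1-s}\norm{F}_\cA^{s}.
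\]
As $\beta s>1$, we can sum over $n$ and insert the resulting bound for
$\norm{F}_1$ into \eqref{eq:leibniz}. This gives
\[
\|F^2\|_\cA\leq C\norm{F}_\infty^{1-s}\norm{F}_\cA^{1+s},
\]
where $C$ depends only on $\beta$ and $s$. Apply this inequality to $F^k$,
use $\|F^k\|_\infty\leq\norm{F}_\infty^k$, take $k$-th roots and let
$k\to\infty$. We obtain $\rho(F)^2\leq\norm{F}_\infty^{1-s}\rho(F)^{1+s}$,
which proves the claim.

\smallskip
\emph{Step 2: $B^{-1}\in\cA$.}

For $0<r<1$, the function $A(z)=B(rz)^{-1}$ is holomorphic on $|z|<1/r$.
Its coefficients decay exponentially, so $A\in\cA$. Since $B^{-1}$ is
uniformly continuous on $\overline\D$, we can choose $r$ so that $F=I-AB$
satisfies $\norm{F}_\infty<1$. By Step 1, $\sum_{k\geq0}F^k$ converges in
$\cA$. Therefore
$B^{-1}=(I-F)^{-1}A=\bigl(\sum_{k\geq0}F^k\bigr)A\in\cA$.
\end{proof}

\section{Proof of the main lemma}
\label{sec:lemma}

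From now on, the hypotheses of Theorem \ref{thm:main} are in force, and
$Q=I-P$. By the spectral gap, $PR(1)=R(1)P=P$, and $I-R(1)$ restricts to
an invertible operator on $Q\cL$. The tail hypothesis implies that
\[
U(z)=\sum_{n\geq0}z^n\sum_{k>n}R_k
\]
belongs to $\cA$. Exchanging the two sums shows that
$U(1)=\sum_k kR_k=R'(1)$ and $(1-z)U(z)=R(1)-R(z)$. Consequently,
\begin{equation}
\label{eq:U}
P(I-R(z))=(1-z)PU(z),\qquad (I-R(z))P=(1-z)U(z)P.
\end{equation}

\begin{lem}[Main Lemma]
\label{lem:main}
The series $T(z)Q$ and $(1-z)T(z)$ belong to $\cA$.
\end{lem}

The first of these assertions is Theorem \ref{thm:kernel}.

\begin{proof}
Define $B\in\cA$ by
\[
B(z)=PU(z)+Q(I-R(z)).
\]
The first identity in \eqref{eq:U} gives the factorization
\begin{equation}
\label{eq:factor}
I-R(z)=\bigl((1-z)P+Q\bigr)B(z).
\end{equation}
If $z\in\overline\D$ and $z\neq1$, then $I-R(z)$ is invertible by
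aperiodicity, and $(1-z)P+Q$ has the inverse $(1-z)^{-1}P+Q$. Hence $B(z)$
is invertible. At $z=1$, in the decomposition $\cL=P\cL\oplus Q\cL$,
\[
B(1)=
\begin{pmatrix}
\mu & PR'(1)|_{Q\cL}\\
0 & (I-R(1))|_{Q\cL}
\end{pmatrix}.
\]
Both diagonal blocks are invertible, so $B(1)$ is invertible too. Thus
$B^{-1}\in\cA$ by Lemma \ref{lem:wiener}. Inverting \eqref{eq:factor} on
$\D$, we find
\[
T(z)Q=B(z)^{-1}Q,\qquad
(1-z)T(z)=B(z)^{-1}\bigl(P+(1-z)Q\bigr),
\]
and both right-hand sides belong to $\cA$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

We have $PU(z)P=\sum_{m\geq0}P_mz^m$, and in particular
$\sum_{m\geq0}P_m=\mu P$. Introduce the series
\begin{equation}
\label{eq:GH}
\begin{split}
G(z)&=P-\frac1\mu PU(z)P=\frac1\mu\sum_{m\geq0}(1-z^m)P_m,\\
H(z)&=\frac{G(z)}{1-z}=\frac1\mu\sum_{n\geq0}z^n\sum_{k>n}P_k.
\end{split}
\end{equation}
Since $\norm{P_m}=O(m^{-\beta})$, we have $G\in\cA$ and
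$G',H\in\cR(n^{1-\beta})$. As $P$ has rank one, all the coefficients of
these series are scalar multiples of $P$, so they commute.

The second identity in \eqref{eq:U}, multiplied on the left by $T(z)$,
reads $TUP=P/(1-z)$. On the other hand,
\[
I-G=Q+\frac1\mu(I-Q)UP=\frac1\mu UP+Q\Bigl(I-\frac1\mu UP\Bigr).
\]
Multiplying this on the left by $T$ gives
\begin{equation}
\label{eq:fixed}
T=\frac{P}{\mu(1-z)}+TG+V,
\qquad\text{where }V=TQ\Bigl(I-\frac1\mu UP\Bigr).
\end{equation}
By Lemma \ref{lem:main}, $V\in\cA$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute \eqref{eq:fixed} into its own right-hand side. Since $PG=G$,
\begin{equation}
\label{eq:order2}
T=\frac{P}{\mu(1-z)}+\frac1\mu H+V(I+G)+(1-z)T\cdot\frac{G^2}{1-z}.
\end{equation}
By \eqref{eq:GH}, the first two terms contribute
$\mu^{-1}P+\mu^{-2}\sum_{k>n}P_k$ to the coefficient of $z^n$. Put
\[
c_n=n^{-\beta}\sum_{j=1}^nj^{1-\beta}.
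\]
This sequence has order $n^{-\beta}$ if $\beta>2$, order $n^{-2}\log n$ if
$\beta=2$, and order $n^{2-2\beta}$ if $\beta<2$. It is therefore enough
to show that the last two terms of \eqref{eq:order2} lie in $\cR(c_n)$.

For the third term, $V(I+G)\in\cA\subset\cR(c_n)$. For the fourth, Lemma
\ref{lem:prod}(a) with $a=b=\beta-1$ gives
\[
\Bigl(\frac{G^2}{1-z}\Bigr)'=(2G'+H)H\in\cR(nc_n).
\]
By Lemma \ref{lem:prod}(b), the series $G^2/(1-z)$ lies in $\cR(c_n)$. So
does its product with $(1-z)T$, which belongs to $\cA$ by Lemma
\ref{lem:main}.
\end{proof}

\section{Higher order terms}
\label{sec:higher}

Further terms are obtained by iterating \eqref{eq:fixed}. Write
$\alpha=\beta-1$ and, for $N\geq1$,
\begin{equation}
\label{eq:eps}
\epsilon_N(n)=n^{-\beta}\sum_{j=1}^nj^{-(N-1)\alpha}\asymp
\begin{cases}
n^{-\beta}&\text{if }N\alpha>\beta,\\
n^{-\beta}\log n&\text{if }N\alpha=\beta,\\
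n^{-N\alpha}&\text{if }N\alpha<\beta.
\end{cases}
\end{equation}
Lemma \ref{lem:prod}(b) applies to each of these sequences.

\begin{lem}
\label{lem:powers}
For every $N\geq1$, the series $G^N/(1-z)$ lies in $\cR(\epsilon_N(n))$.
\end{lem}

\begin{proof}
For $N=1$, this says that $H\in\cR(n^{-\alpha})$. Assume the result for
$N$. If $N\alpha<\beta$, let $b=N\alpha$. Otherwise, choose any $b$ with
$\max(1,\alpha)<b<\beta$. In both cases $b\geq\alpha$, and
$G^N/(1-z)\in\cR(n^{-b})$ by \eqref{eq:eps}. Moreover,
\[
\sum_{j=1}^nj^{-b}=O\Bigl(\sum_{j=1}^nj^{-N\alpha}\Bigr),
\]
because the two sums are equal in the first case, and the left one is
bounded in the second. Since $(N+1)G'+H\in\cR(n^{-\alpha})$, Lemma
\ref{lem:prod}(a) gives
\[
\Bigl(\frac{G^{N+1}}{1-z}\Bigr)'
=\bigl((N+1)G'+H\bigr)\frac{G^N}{1-z}
\in\cR\bigl(n\,\epsilon_{N+1}(n)\bigr).
\]
Lemma \ref{lem:prod}(b) completes the induction.
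\end{proof}

\begin{thm}[{\cite[Theorem 5.4]{Gou}}]
In the setting of Theorem \ref{thm:main}, for every $N\geq1$,
\[
T(z)-\frac{P}{\mu(1-z)}
-\sum_{k=1}^{N-1}\frac{1}{\mu^{k+1}(1-z)}
\Bigl(\sum_{m\geq0}(1-z^m)P_m\Bigr)^k
\in\cR(\epsilon_N(n)).
\]
In particular, the remainder has coefficients $O(n^{-\beta})$ as soon as
$N(\beta-1)>\beta$.
\end{thm}

\begin{proof}
Iterating \eqref{eq:fixed} yields
\[
T=\frac{P}{\mu(1-z)}+\sum_{k=1}^{N-1}\frac{G^k}{\mu(1-z)}
+V\sum_{k=0}^{N-1}G^k+(1-z)T\cdot\frac{G^N}{1-z}.
\]
By \eqref{eq:GH}, the first two terms are those subtracted in the
statement. The third lies in $\cA\subset\cR(\epsilon_N(n))$. The fourth
lies in $\cR(\epsilon_N(n))$ by Lemmas \ref{lem:main}, \ref{lem:powers}
and \ref{lem:prod}(b).
\end{proof}

\begin{thebibliography}{Gou04b}

\bibitem[BM15]{BM}
D.~A. Bini and B.~Meini.
Generalization of the Brauer theorem to matrix polynomials and matrix
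Laurent series. arXiv:1512.07118, 2015.

\bibitem[BP42]{BP}
S.~Bochner and R.~S. Phillips.
Absolutely convergent Fourier expansions for non-commutative normed rings.
\emph{Ann. of Math.}, 43:409--418, 1942.

\bibitem[Bra75]{Bra}
L.~H. Brandenburg.
On identifying the maximal ideals in Banach algebras.
\emph{J. Math. Anal. Appl.}, 50:489--510, 1975.

\bibitem[EFP49]{EFP}
P.~Erd\H{o}s, W.~Feller, and H.~Pollard.
A property of power series with positive coefficients.
\emph{Bull. Amer. Math. Soc.}, 55:201--204, 1949.

\bibitem[Gou04a]{GouCLT}
S.~Gou\"ezel.
Central limit theorem and stable laws for intermittent maps.
\emph{Probab. Theory Related Fields}, 128:82--122, 2004.
arXiv:math/0211117.

\bibitem[Gou04b]{Gou}
S.~Gou\"ezel.
Sharp polynomial estimates for the decay of correlations.
\emph{Israel J. Math.}, 139:29--65, 2004. Our numbering refers to the
February 2002 preprint, arXiv:math/0202147.

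\bibitem[Gou05]{GouBE}
S.~Gou\"ezel.
Berry--Esseen theorem and local limit theorem for non uniformly expanding
maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:997--1024,
2005. arXiv:math/0310391.

\bibitem[HMR01]{HMR}
C.~He, B.~Meini, and N.~H. Rhee.
A shifted cyclic reduction algorithm for quasi-birth-death problems.
\emph{SIAM J. Matrix Anal. Appl.}, 23:673--691, 2001.

\bibitem[Rog73]{Rog}
B.~A. Rogozin.
An estimate of the remainder term in limit theorems of renewal theory.
\emph{Theory Probab. Appl.}, 18:662--677, 1973.

\bibitem[Sar02]{Sar}
O.~Sarig.
Subexponential decay of correlations.
\emph{Invent. Math.}, 150:629--653, 2002.

\bibitem[Sgi03]{Sgi}
M.~S. Sgibnev.
Systems of renewal equations on the line.
\emph{J. Math. Sci. Univ. Tokyo}, 10:495--517, 2003.

\bibitem[SS19]{SS}
C.~E. Shin and Q.~Sun.
Differential subalgebras and norm-controlled inversion.
arXiv:1911.08679, 2019.

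\bibitem[Sun05]{Sun}
Q.~Sun.
Wiener's lemma for infinite matrices with polynomial off-diagonal decay.
\emph{C. R. Math. Acad. Sci. Paris}, 340:567--570, 2005.

\end{thebibliography}
\end{document}
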